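# Two-component spanning forests by one telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassel, Kenyon and Wu expressed the first two moments of the size of the floating component of a random two-component spanning forest in terms of the Green's function. We prove their theorem, for arbitrary conductances, by one telescoping sum and a trace. The proof uses no earlier result on spanning trees or electrical networks. The same sum also counts the forests, which leads to a determinant-free proof of their scaling limit on $\mathbb Z^d$.

## 1. The theorem and its known proofs

Consider a finite connected graph with vertex set $V$, where $|V|\ge2$, conductances $c_e>0$, and a marked vertex $b$. Parallel edges are allowed, and loops are discarded. Put $U=V\setminus\{b\}$. Functions on $U$ are extended by $0$ at $b$. The Dirichlet Laplacian is the symmetric operator on $\mathbb R^U$ given by
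$$\Delta f(x)=\sum_{e=xy}c_e\,\bigl(f(x)-f(y)\bigr),$$
where the sum runs over the edges at $x$. The Green's function is $G=\Delta^{-1}$, extended by $0$ when either argument is $b$. Invertibility of $\Delta$ will come out of the proof.

The weight $w$ of a set of edges is the product of their conductances. Let $\kappa$ be the total weight of the spanning trees, and $\kappa_2$ that of the two-component spanning forests. Choose such a forest $F$ with probability $w(F)/\kappa_2$. Its *floating component* $\Sigma$ is the vertex set of the component not containing $b$. Let $|\partial\Sigma|$ be the total conductance of the edges leaving $\Sigma$. Following [KKW], set
$$\ell^*=\mathbb E|\partial\Sigma|,\qquad R=\frac1{|V|}\sum_vG(v,v),\qquad \mathbb E(\tau_b)=\frac1{|V|}\sum_{u,v}G(u,v).$$

Thus $R$ is the mean resistance from a uniform vertex to $b$. The quantity $\mathbb E(\tau_b)$ is the mean hitting time of $b$, from a uniform vertex, for the continuous-time walk that crosses each edge $e$ at rate $c_e$. Indeed, conditioning on the first jump shows that the mean hitting time $h(x)$ from $x$ satisfies $\Delta h=1$, so $h(x)=\sum_yG(x,y)$.

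The following is the main theorem of [KKW] (their Theorem 5), together with their Theorem 3 and Lemma 1.

**Theorem 1.** *For all $u,v\in U$, equal or not,*
$$\mathbb P(u,v\in\Sigma)=\frac{\kappa}{\kappa_2}\,G(u,v),\qquad\text{and}\qquad\frac{\kappa}{\kappa_2}=\frac{\ell^*}{|V|-1}.$$
*Consequently*
$$\mathbb E|\Sigma|=\ell^*\frac{|V|}{|V|-1}\,R,\qquad \mathbb E|\Sigma|^2=\ell^*\frac{|V|}{|V|-1}\,\mathbb E(\tau_b).$$

### Previous proofs

The formula for $\mathbb P(u,v\in\Sigma)$ is a form of a classical identity going back to Kirchhoff [K]. I know four routes to it.

1. **Through Wilson's algorithm.** Kassel, Kenyon and Wu obtain the case $u=v$ from the matrix-tree theorem and the transfer current. They obtain the case $u\ne v$ by conditioning and running Wilson's algorithm.
2. **Through determinants.** One applies Cramer's rule and the all-minors matrix-tree theorem [C]; see [RSW, §§3–4]. The deduction is short because that theorem contains the work.
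3. **Through harmonic functions.** Pitman and Tang [PT, §2], who treat general Markov chains, prove harmonicity by an edge-swapping bijection. They then use uniqueness for the Dirichlet problem, a second forest identity for the diagonal, and a renewal argument.
4. **Through currents.** One averages the unit flows along tree paths, verifies the node law, verifies the cycle law by passing to two-component forests, and identifies the result with the electrical current. See [Bo, §II.1], and [Bi] for the algebraic form.

Each route is followed by a separate count to bring in $\ell^*$. The shortest I know is the add-an-edge bijection in [RSW, §3].

### What is new

The statement of Theorem 1 is known, and so is the add-an-edge bijection. That bijection occurs in route 4. Li, Liu and Peres [LLP, Lemma 2.7] recently used a sum over the cuts along a tree path to express resistances, taking the forest formula as an input.

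The simplification here is to apply the bijection to $\Delta f$ for an *arbitrary* function $f$. The contribution of each tree then telescopes to the same value. This can be viewed as the transpose of Kirchhoff's averaging argument. In this form there are no circuit laws to verify, no uniqueness principle to invoke, and no distinction between $u=v$ and $u\ne v$. The separate count for $\ell^*$ becomes the trace of the same identity. I have not found this argument in the literature, although anything so elementary may be folklore.

Section 2 is the entire proof of Theorem 1. The later sections go further with the same sum. Section 3 derives a multi-point formula and gives a new proof of the known formula for $\kappa_2/\kappa$, which [KKW] quotes. Section 4 deduces the scaling limit [KKW, Theorem 6].

## 2. Proof of Theorem 1

For $S\subseteq U$ and $f\in\mathbb R^U$, the contributions of the edges inside $S$ cancel, so
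$$\sum_{x\in S}\Delta f(x)=\sum_{\substack{e=xy\\ x\in S,\ y\notin S}}c_e\,\bigl(f(x)-f(y)\bigr).\tag{1}$$

Fix $u\in U$. Take a forest $F$ with $u\in\Sigma$ and an edge $e$ leaving $\Sigma$. Then $T=F+e$ is a spanning tree of weight $w(F)c_e$, and its path from $u$ to $b$ leaves $\Sigma$ through $e$. Conversely, deleting any edge $e$ of the path from $u$ to $b$ in a spanning tree gives such a pair $(F,e)$.

Let $K$ be the $U\times U$ matrix $K(u,v)=\mathbb P(u,v\in\Sigma)$. By (1) and this bijection,
$$\kappa_2\,(K\Delta f)(u)=\sum_{F:\,u\in\Sigma}w(F)\sum_{x\in\Sigma}\Delta f(x)=\sum_Tw(T)\sum_{\substack{x\to y\text{ on the path}\\ \text{from }u\text{ to }b\text{ in }T}}\bigl(f(x)-f(y)\bigr)=\kappa\,f(u).\tag{2}$$
The last step holds because the inner sum telescopes and $f(b)=0$.

Hence $K\Delta=(\kappa/\kappa_2)I$. So $\Delta$ is invertible and $K=(\kappa/\kappa_2)G$. Taking the trace, and using (1) with $S=\Sigma$ and $f=\mathbf 1_\Sigma$, we get
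$$\frac{\kappa}{\kappa_2}\,(|V|-1)=\operatorname{tr}(K\Delta)=\mathbb E\sum_{x\in\Sigma}\Delta\mathbf 1_\Sigma(x)=\ell^*.$$
Finally, $\mathbb E|\Sigma|=\sum_vK(v,v)$ and $\mathbb E|\Sigma|^2=\sum_{u,v}K(u,v)$. ∎

## 3. More from the same sum

Write
$$\rho=\kappa_2/\kappa,\qquad A(x,y)=G(x,x)-G(x,y).$$
By Theorem 1, $A(x,y)=\rho\,\mathbb P(x\in\Sigma,\ y\notin\Sigma)$. In particular, an edge $xy$ joins the two components with probability
$$\rho^{-1}\bigl(G(x,x)+G(y,y)-2G(x,y)\bigr),$$
which is [KKW, Theorem 4].

Let $T$ be a random spanning tree with law $w(T)/\kappa$, rooted at $b$. For $x\in U$, let $x'$ be the parent of $x$, and let $e_x$ be the tree edge joining them. For an edge $e=xy$, adding $e$ matches the forests with $x\in\Sigma$ and $y\notin\Sigma$ to the trees with $e_x=e$. Therefore
$$\mathbb P(e_x=e)=c_e\,A(x,y).\tag{3}$$

We may insert any function $\psi(F)$ into the middle equality of (2). Take $f=G(\cdot,v)$ with $v\in U$, so that $\sum_{x\in\Sigma}\Delta f(x)=\mathbf 1_{v\in\Sigma}$. This gives
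$$\rho\,\mathbb E\bigl[\psi(F)\,\mathbf 1_{u,v\in\Sigma}\bigr]=\mathbb E\sum_{x\in[u,b)}\psi(T-e_x)\,\bigl(G(x,v)-G(x',v)\bigr),\tag{4}$$
where $[u,b)$ is the set of vertices other than $b$ on the tree path from $u$ to $b$.

**Proposition 2.** *Let $S\subseteq U$ be nonempty, and let $m_T(S)$ be the first vertex common to all the paths in $T$ from the vertices of $S$ to $b$. For every $v\in U$,*
$$\mathbb P\bigl(S\cup\{v\}\subseteq\Sigma\bigr)=\frac{\ell^*}{|V|-1}\;\mathbb E\,G\bigl(m_T(S),v\bigr).$$

*Proof.* In (4), take $u\in S$ and $\psi=\mathbf 1_{S\subseteq\Sigma}$. The surviving terms are those with $x\in[m_T(S),b)$. They telescope to $G(m_T(S),v)$. ∎

This extends the two-point formula to any number of points. It does not settle the question in [KKW] of expressing the three-point function through $G$ alone, because it involves the law of $m_T(S)$.

**Proposition 3.** *We have*
$$2\rho=\mathbb E\sum_{u\in U}\bigl(2A(u,u')-A(u',u)\bigr).\tag{5}$$

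*Proof.* In (4), take $v=u$ and $\psi(F)=2-\deg_Fu$. Among the edges of the path from $u$ to $b$, only the first is incident to $u$. Thus $\psi(T-e_x)=2-\deg_Tu+\mathbf 1_{x=u}$, and telescoping gives
$$\rho\,\mathbb E\bigl[(2-\deg_Fu)\mathbf 1_{u\in\Sigma}\bigr]=\mathbb E\bigl[(2-\deg_Tu)\,G(u,u)+A(u,u')\bigr].$$
Sum over $u\in U$. The floating component is a tree, so $\sum_{u\in\Sigma}(2-\deg_Fu)=2$, and the left side becomes $2\rho$.

On the right, $2-\deg_Tu$ is one minus the number of children of $u$. Since $G(b,b)=0$ and $G$ is symmetric,
$$\sum_{u\in U}(2-\deg_Tu)\,G(u,u)=\sum_{u\in U}\bigl(G(u,u)-G(u',u')\bigr)=\sum_{u\in U}\bigl(A(u,u')-A(u',u)\bigr).$$
This proves (5). ∎

Substitute (3) into (5), note that $A(b,\cdot)=0$, and pair the two orientations of each edge. The result is
$$\frac{\kappa_2}{\kappa}=\sum_{e=xy}c_e\Bigl[A(x,y)A(y,x)+\bigl(A(x,y)-A(y,x)\bigr)^2\Bigr],$$
summed over unoriented edges. This is the formula of Kassel and Wilson [KW, §2], which builds on Liu and Chow [LC] and Myrvold [M]. The idea of using that a tree has one more vertex than it has edges comes from that proof. Its three-component forests, matrix-tree theorem and Jacobi identity are not needed here.

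## 4. The lattice limit

Let $d\ge2$. Given a finite nonempty set $\Lambda\subset\mathbb Z^d$, give all edges conductance $1$ and identify $\mathbb Z^d\setminus\Lambda$ to a single vertex $b$. Then $U=\Lambda$. Put
$$\lambda(\theta)=\sum_{j=1}^d(2-2\cos\theta_j),\qquad R^*=\int_{[-\pi,\pi]^d}\frac1{\lambda(\theta)}\,\frac{d\theta}{(2\pi)^d}\quad(d\ge3).$$

For a bounded domain $D\subset\mathbb R^d$ with $C^\infty$ boundary, let $g_D$ be the Dirichlet Green's function of $-\nabla^2$. Let $t$ solve $-\nabla^2t=1$ in $D$ with $t=0$ on $\partial D$, and put
$$C(D)=|D|^{-2}\int_Dt.$$
The function $t$ is the mean exit time of Brownian motion with generator $\nabla^2$, the normalization that matches the walk of Section 1.

**Theorem 4.**

*(a) Suppose that the number of edges leaving $\Lambda_n$ is $o(|\Lambda_n|)$. Then $\ell^*\to4d$. If $d\ge3$, then also $R\to R^*$ and $\mathbb E|\Sigma|\to4dR^*$.*

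*(b) Let $\Lambda_n=nD\cap\mathbb Z^d$. Then (a) applies, and*
$$\mathbb E|\Sigma|^2=4d\,C(D)\,|D|\,n^2+o(n^2).$$
*If $z\ne z'$ lie in $D$, and $x_n,y_n\in\Lambda_n$ satisfy $x_n=nz+O(1)$ and $y_n=nz'+O(1)$, then*
$$\mathbb P(x_n,y_n\in\Sigma)=\frac{4d}{|D|\,n^{2d-2}}\bigl(g_D(z,z')+o(1)\bigr).$$
*If $d=2$, then $\mathbb E|\Sigma|=\frac4\pi\log n+o(\log n)$.*

This contains [KKW, Theorem 6], where the two-point estimate is stated with error $o(n^{-d})$.

### Proof of (a)

Let $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$ be the Laplacian of $\mathbb Z^d$. Let $Z$ be the first point outside $\Lambda$ visited by simple random walk, and write $\mathbb E_x$ for the walk started at $x$. For any $f:\mathbb Z^d\to\mathbb R$, the function $x\mapsto f(x)-\mathbb E_xf(Z)$ vanishes off $\Lambda$ and has Laplacian $Lf$ in $\Lambda$. Hence
$$f(x)=\mathbb E_xf(Z)+\sum_{y\in\Lambda}G(x,y)\,Lf(y)\qquad(x\in\Lambda).\tag{6}$$

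We use the standard potential kernel
$$a(x)=\int_{[-\pi,\pi]^d}\frac{1-\cos(x\cdot\theta)}{\lambda(\theta)}\,\frac{d\theta}{(2\pi)^d}.$$
Since $L$ multiplies $\cos(x\cdot\theta)$ by $\lambda(\theta)$, we have $La=-\mathbf 1_{\{0\}}$. Also $a(0)=0$, so by symmetry $a(\varepsilon)=1/(2d)$ for each unit lattice vector $\varepsilon$.

As $\lambda(\theta)\asymp|\theta|^2$, the function $(1-e^{i\varepsilon\cdot\theta})/\lambda(\theta)$ is integrable for $d\ge2$. The Riemann–Lebesgue lemma therefore gives
$$a(x+\varepsilon)-a(x)\to0\qquad(|x|\to\infty).$$
For $d\ge3$, the function $1/\lambda$ is itself integrable, so $a$ is bounded and $a(x)\to R^*$.

Taking $f=a(\cdot-y)$ in (6) gives
$$G(x,y)=\mathbb E_x\,a(Z-y)-a(x-y)\qquad(x,y\in\Lambda).\tag{7}$$
For neighbours $x,y\in\Lambda$, it follows that
$$A(x,y)=\frac1{2d}+\mathbb E_x\bigl[a(Z-x)-a(Z-y)\bigr].$$
The last term tends to $0$ as $\operatorname{dist}(x,\Lambda^c)\to\infty$, uniformly in $\Lambda$.

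So the summand in (5) tends to $1/(2d)$ as $\operatorname{dist}(u,\Lambda^c)\to\infty$, whichever neighbour $u'$ is. The summand always lies in $[-1,2]$, because $0\le A\le1$ on edges by (3). For each fixed $r$, only $o(|\Lambda_n|)$ vertices of $\Lambda_n$ lie within distance $r$ of its complement. Therefore
$$\frac{\rho}{|\Lambda_n|}\to\frac1{4d},\qquad\text{and so}\qquad\ell^*=\frac{|\Lambda_n|}{\rho}\to4d.$$

For $d\ge3$, the same averaging applied to $G(x,x)=\mathbb E_x\,a(Z-x)$ gives $R\to R^*$. Theorem 1 then gives $\mathbb E|\Sigma|\to4dR^*$. ∎

### Proof of (b)

This part is standard discrete potential theory. It uses two textbook facts, neither of which concerns forests. Let $\Phi$ be the fundamental solution of $-\nabla^2$:
$$\Phi(x)=-\frac{\log|x|}{2\pi}\quad(d=2),\qquad\Phi(x)=\frac{|x|^{2-d}}{(d-2)\,|S^{d-1}|}\quad(d\ge3).$$

* **(I)** For a constant $\alpha_d$, we have $a(x)=\alpha_d-\Phi(x)+O(|x|^{-d})$ as $|x|\to\infty$ [LL, Theorems 4.3.1 and 4.4.4]. In the normalization of [LL], the planar potential kernel is $4a$, and the Green's function for $d\ge3$ is $2d(R^*-a)$.
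* **(II)** The equation $-\nabla^2\varphi=s$ in $D$, with $s$ constant and $C^\infty$ boundary values, has a solution that extends to a compactly supported $C^3$ function on $\mathbb R^d$ [GT, Theorems 6.14 and 6.19, Lemma 6.37].

The boundary $\partial D$ is compact and has measure zero. Hence $|\Lambda_n|\sim|D|n^d$, and for any $r_n=o(n)$, only $o(n^d)$ vertices of $\Lambda_n$ lie within distance $r_n$ of its complement. In particular, (a) applies.

Let $\varphi$ be as in (II), and put $f=\varphi(\cdot/n)$. Taylor's formula gives $Lf=sn^{-2}+O(n^{-3})$ uniformly on $\Lambda_n$. Recall that $h(x)=\sum_yG(x,y)$, and that $G\ge0$ by Theorem 1. Thus (6) becomes
$$\varphi(x/n)=\mathbb E_x\,\varphi(Z/n)+\bigl(sn^{-2}+O(n^{-3})\bigr)h(x).\tag{8}$$
Note that $Z/n$ lies within distance $1/n$ of $\partial D$.

*Second moment.* Taking $\varphi=t$ in (8) gives $h(x)=n^2t(x/n)+O(n)$ uniformly in $x$. Averaging over $x$ gives
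$$\mathbb E(\tau_b)\sim\frac{n^2}{|D|}\int_Dt=C(D)\,|D|\,n^2.$$
Now apply Theorem 1 and (a).

*Two-point function.* Let $\varphi$ be harmonic in $D$ with boundary values $\Phi(\cdot-z')$, so that $g_D(z,z')=\Phi(z-z')-\varphi(z)$. Since $h=O(n^2)$, equation (8) gives
$$\varphi(z)=\mathbb E_{x_n}\Phi(Z/n-z')+O(1/n).$$
Both $|x_n-y_n|$ and $|Z-y_n|$ are of order $n$. Moreover, $\Phi(np)-\Phi(nq)=n^{2-d}(\Phi(p)-\Phi(q))$ in every dimension $d\ge2$. So (7) and (I) give
$$n^{d-2}G(x_n,y_n)=\Phi(z-z')-\mathbb E_{x_n}\Phi(Z/n-z')+O(1/n)=g_D(z,z')+O(1/n).$$
By Theorem 1, the required probability is $G(x_n,y_n)$ times $\ell^*/|\Lambda_n|\sim4d/(|D|n^d)$.

*First moment for $d=2$.* By (7) and (I), $G(x,x)=\mathbb E_x\,a(Z-x)=O(\log n)$ for all $x\in\Lambda_n$. For all but $o(n^2)$ of these vertices, $\operatorname{dist}(x,\Lambda_n^c)\ge n/\log n$, and then
$$G(x,x)=\frac{\log n}{2\pi}+O(\log\log n).$$
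Hence $R\sim(\log n)/(2\pi)$. Since $\ell^*\to8$, Theorem 1 gives $\mathbb E|\Sigma|\sim\frac4\pi\log n$. ∎
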